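\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[equation]{Example}
\def\bC{\mathbb C}\def\bP{\mathbb P}\def\bZ{\mathbb Z}\def\bT{\mathbb T}
\def\cG{\mathcal G}\def\cE{\mathcal E}
\def\a{\alpha}\def\d{\delta}
\def\Sing{\mathrm{Sing}}\def\ord{\mathrm{ord}}
\def\tN{\widetilde N}

\begin{document}
\title[Singular loci of Kac--Moody Schubert varieties]{Singular loci of Kac--Moody Schubert varieties of right-angled type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Kac--Moody group whose Cartan matrix has no entry $-1$. In each rank, almost all generalized Cartan matrices have this property. We determine the singular locus of every Schubert variety in every flag variety $G/P$, and the transverse singularity along each of its components. These singularities are toric, with semigroups that can be read off from a reduced word. They need not be cones over homogeneous varieties: a single group of rank three yields infinitely many topological types in codimension three. For an arbitrary symmetric Cartan matrix, we show that the generic singularities of fully commutative Schubert varieties in $G/B$ are toric.
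\end{abstract}
\maketitle

\section{Introduction}

There are two basic questions about a singular Schubert variety $X_w\subset G/P$. What are the irreducible components of its singular locus? What is the \emph{generic singularity}, that is, the transverse slice, along each component? This paper answers both, for all $w$ and all $P$, when $G$ is a Kac--Moody group whose Cartan matrix has no entry $-1$ (Theorems \ref{T:sing}, \ref{T:comp} and \ref{T:toric}). We call such a group \emph{strictly right-angled}. For a symmetric matrix the condition says exactly that the Weyl group is right-angled. Among the generalized Cartan matrices of a given size with entries $\ge -M$, the proportion satisfying it tends to one as $M\to\infty$.

\subsection*{Context and related results}

In type A the components were found in \cite{BW,Cor,KLR,Man1} and the generic singularities in \cite{Cor,Man2}; the latter are cones over Segre varieties and quadrics. For minuscule and cominuscule $G/P$, Brion and Polo \cite{BP} described the generic singularities by multicones over homogeneous varieties. Robles \cite{Rob} gave a type-independent, nonrecursive rule for the components in the cominuscule case, in which each component arises by removing an explicit set of roots from the inversion set of $w$. Her paper, which recalls the problem for general $G/P$, is our starting point, and Theorem \ref{T:comp} is a rule of the same shape.

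Much less is known in infinite type. Kumar's criterion \cite{Kum96} tests smoothness at a given point, but does not list the components. The spherical Schubert varieties of affine Grassmannians are treated in \cite{EM,MOV}. Boe and Graham \cite{BG}, building on work of Graham and Li, determined the components for all Schubert varieties of type $\widetilde A_2$. They remark that nothing comparable was known for any other infinite-dimensional flag variety except that of type $\widetilde A_1$. Our results hold in every rank, and require neither that $G$ be symmetrizable nor that $P$ be of finite type.

We do not solve the problem for all Kac--Moody groups. When entries $-1$ are present, as they are in finite type, we treat only fully commutative elements, and there we prove that the generic singularities are toric without listing them (Theorem \ref{T:fc}). Proposition \ref{P:rich} shows that this conclusion fails for general $w$.

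The proofs draw on several earlier ideas. Perrin \cite{Per} studied minuscule Schubert varieties through the canonical class of the Bott--Samelson resolution and relative minimal models, and Section \ref{S:K} adapts that approach; see also \cite{DS,Fan,LT}. The cells of Section \ref{S:cells} are a form of Deodhar's decomposition \cite{Deo}, and our toggles are flips in the subword complexes of \cite{KnM}. Gorsky, Kim and Sherman-Bennett \cite{GKS} in type A, and Bossinger, Gorsky and Simental \cite{BGS} in finite type, showed that a Richardson variety whose open stratum is a torus is toric, possibly for a torus larger than that of $G$; see also \cite{GG}. Section \ref{S:toric} contains a local Kac--Moody counterpart of their result.

\subsection*{Contents}

Section \ref{S:review} fixes notation. The theorems are stated in Section \ref{S:sing}, with corollaries and examples, and are proved in Section \ref{S:prf}.

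\section{Review}\label{S:review}

\subsection{Notation and background}

Our reference is \cite{Kum}. Let $G$ be the complex Kac--Moody group of a generalized Cartan matrix $(a_{st})_{s,t\in S}$, where $a_{st}=\langle\a_t,\a_s^\vee\rangle$. Let $T\subset B$ be the standard torus and Borel subgroup, $U$ and $U^-$ the positive and negative unipotent subgroups, $\omega_s$ the fundamental weights and $W$ the Weyl group. Simple reflections $s,t$ are \emph{adjacent} if $a_{st}<0$.

Fix $J\subset S$, with parabolic subgroup $P$, and let $W^J$ be the set of minimal representatives of $W/W_J$. For $w\in W^J$, the Schubert variety $X_w\subset G/P$ is normal and projective of dimension $\ell(w)$ \cite[Theorem 8.2.2]{Kum}. We identify $x\in W^J$ with the point $xP/P$, and call $x$ \emph{maximal singular} if $X_x$ is an irreducible component of $\Sing(X_w)$.

For $x\le w$ in $W^J$, the \emph{slice} at $x$ is
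\[
 N\ =\ N_{x,w}\ :=\ X_w\cap U^-xP/P .
\]
It is a normal affine variety of dimension $d:=\ell(w)-\ell(x)$, contracted to $x$ by a strictly antidominant cocharacter of $T$. Put $U_x:=U\cap xU^-x^{-1}$. The action map identifies $U_x\times N$ with an open neighborhood of $x$ in $X_w$ \cite[\S7.3]{Kum}. If $x$ is maximal singular, then it is the only singular point of $N$.

\subsection{The Bott--Samelson resolution}

Fix a reduced word $w=s_1\cdots s_n$. The elements of $\{1,\dots,n\}$ are \emph{positions}, and $s_k$ is the \emph{letter} of the position $k$. For a set $E$ of positions, $E^c$ is its complement, $w_E$ is the ordered product of its letters, and $[E]\in W^J$ represents $w_EW_J$. We say that $E$ is a \emph{reduced subset for $x$} if $[E]=x$ and $|E|=\ell(x)$. Among the $[E']$ with $E'\subset E$ there is a greatest one, the Demazure product $\d(E)$. Every $y\le\d(E)$ in $W^J$ has a reduced subset contained in $E$.

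Let $Z=P_{s_1}\times^B\cdots\times^BP_{s_n}/B$, and let $f_k:Z\to G/B$ send $[g_1,\dots,g_n]$ to $g_1\cdots g_kB$. The map $f_n$ induces a $B$--equivariant resolution $\pi:Z\to X_w$. The divisors $D_k=\{g_k\in B\}$ have simple normal crossings. The stratum $Z_E:=\bigcap_{k\notin E}D_k$ is irreducible of dimension $|E|$ and maps onto $X_{\d(E)}$. The $T$--fixed points of $Z$ are the points $z_E$, given by $g_k=\dot s_k$ for $k\in E$ and $g_k=1$ otherwise, and $\pi(z_E)=[E]$.

Let $L(\mu)$ be the line bundle on $G/B$ attached to a weight $\mu$, normalized to have degree $\langle\mu,\a_s^\vee\rangle$ on $P_s/B$. Put $L_k(\mu)=f_k^*L(\mu)$. The relative tangent bundle of the $k$--th $\bP^1$--fibration of $Z$ is $L_k(\a_{s_k})$, and its restriction to $D_k$ is the normal bundle of $D_k$.

Finally, put $\tN:=\pi^{-1}(N)$. Then $U_x\times\tN$ is open in $Z$, and each $Z_E$ is $U_x$--stable. So $\tN$ is smooth and irreducible, $\bC[\tN]=\bC[N]$, and the $D_k$ restrict to a simple normal crossing divisor on $\tN$. The intersection $Z_E\cap\tN$ is smooth and irreducible of dimension $|E|-\ell(x)$ if $\d(E)\ge x$, and is empty otherwise.

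\section{Singular locus}\label{S:sing}

For a position $p$, let $p^+$ be the next position with the same letter. If there is none, $p^+$ is a new symbol $\infty_p$, regarded as larger than every position.

\begin{definition*}
The pair $g=(p,p^+)$ is a \emph{gap} if $p^+\le n$ or $s_p\in J$. It is \emph{finite} if $p^+\le n$, and \emph{terminal} otherwise. Its letter is $s_p$, and its \emph{interior} is
\[
 I(g)\ :=\ \{\,k \mid p<k<p^+,\ s_k\text{ is adjacent to }s_p\,\}.
\]
Set $x_g:=\d(I(g)^c)$.
\end{definition*}

Interiors are nonempty, because the word is reduced and $w\in W^J$.

Suppose that $G$ is strictly right-angled. Then $st$ has infinite order if $s,t$ are adjacent, and otherwise $s,t$ commute. By Tits' solution of the word problem, a set $E$ is reduced if and only if it satisfies the following two conditions.
\begin{itemize}
\item[(R1)] Any two equal letters of $E$ are separated by a letter of $E$ adjacent to them.
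\item[(R2)] Each letter of $E$ that lies in $J$ is followed, somewhere later in $E$, by an adjacent letter.
\end{itemize}
To compute $x_g$, delete $I(g)$ from the word. Then repeatedly erase one letter of a pair violating (R1), or a letter violating (R2).

\begin{theorem}\label{T:sing}
Let $G$ be strictly right-angled and $P$ arbitrary. Then
\[
 \Sing(X_w)\ =\ \bigcup_{g\ \mathrm{a\ gap}}X_{x_g}.
\]
\end{theorem}

Counting the gaps gives the following.

\begin{corollary}
In this situation $\Sing(X_w)$ has at most $\ell(w)-|\{s_1,\dots,s_n\}\setminus J|$ irreducible components, and $X_w$ is smooth if and only if this number is zero. The set of maximal singular elements depends on the Cartan matrix only through $W$.
\end{corollary}

For $P=B$ we can say directly which $x_g$ are maximal and when two of them agree. This also covers every $P$ of finite type, since $G/B\to G/P$ is then a smooth fibration.

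\begin{definition*}
Let $P=B$. A \emph{block} $\cG$ is the set of all gaps having the same interior $I(\cG)$ as some given gap. Put
\[
 \Delta^-(\cG):=I(\cG)\cup\{p\mid (p,p^+)\in\cG\},\qquad
 \Delta^+(\cG):=I(\cG)\cup\{p^+\mid (p,p^+)\in\cG\}.
\]
A \emph{chain} is a sequence of blocks $\cG_1,\dots,\cG_r$, $r\ge1$, with $\Delta^+(\cG_i)=\Delta^-(\cG_{i+1})$ for $i<r$. Write $\Delta_0=\Delta^-(\cG_1)$ and $\Delta_i=\Delta^+(\cG_i)$. The chain is \emph{tight} if every gap whose interior lies in one of $\Delta_0,\dots,\Delta_r$ belongs to one of $\cG_1,\dots,\cG_r$.
\end{definition*}

\begin{theorem}\label{T:comp}
Let $G$ be strictly right-angled and $P=B$. The irreducible components of $\Sing(X_w)$ are in bijection with the tight chains. For a tight chain, deleting any one of the sets $\Delta_i$ from $s_1\cdots s_n$ leaves a reduced word for one and the same element $x$. The corresponding component is $X_x$, of codimension $|\Delta_0|$.
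\end{theorem}

\subsection{Generic singularities}

A gap $g$ is \emph{open at} a set $E$ if $I(g)\cap E=\emptyset$. Given $x\le w$, let $\Gamma$ be the set of gaps that are open at some reduced subset for $x$; equivalently, $\Gamma=\{g\mid x\le x_g\}$. Let $\Omega$ consist of the positions omitted by some reduced subset for $x$, together with the symbols $\infty_p$ of the terminal gaps in $\Gamma$. For the element attached to a tight chain, the proof of Theorem \ref{T:comp} gives $\Gamma=\bigcup\cG_i$ and $\Omega=\bigcup\Delta_i$.

\begin{theorem}\label{T:toric}
Let $G$ be strictly right-angled and $P$ arbitrary, and let $x$ be maximal singular in $X_w$. Then $N_{x,w}$ is an affine toric variety. Its coordinate ring is the algebra of the semigroup of those $e\in\bZ_{\ge0}^{\,\Omega}$ that satisfy
\begin{equation}\label{E:rel}
 e_p+e_{p^+}\ =\ \sum_{k\in I(g)}|a_{s_ps_k}|\,e_k
 \qquad\text{for all } g=(p,p^+)\in\Gamma .
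\end{equation}
\end{theorem}

\begin{corollary}\label{C:KL}
Let $x$ be attached to the tight chain $\cG_1,\dots,\cG_r$, and put $d=|\Delta_0|$ and
\[
 h(q)\ =\ 1+\sum_{i=1}^r\big((1+q)^{|\cG_i|}-1\big).
\]
The Kazhdan--Lusztig polynomial $P_{x,w}(q)$ is the sum of the terms of degree less than $d/2$ in $h(q)-q^dh(q^{-1})$.
\end{corollary}

\begin{example}
Let $S=\{t_1,\dots,t_d\}$, with all $a_{st}=-2$ for $s\ne t$, and let $P=B$. Let $w$ be the product of the first $d+r$ letters of $t_1\cdots t_d\,t_1\cdots t_d\cdots$. The gaps are $(i,i+d)$ for $1\le i\le r$. Each is a block, and together they form a tight chain with $\Delta_i=\{i+1,\dots,i+d\}$. So $\Sing(X_w)$ is irreducible of codimension $d$, and the slice is given by
\[
 e_i+e_{i+d}\ =\ 2(e_{i+1}+\cdots+e_{i+d-1}),\qquad 1\le i\le r .
\]
For $d=2$ this is the Kleinian singularity $A_r$, as expected in type $\widetilde A_1$. For $d\ge3$ we get $P_{x,w}=1+rq$. Thus one group has infinitely many topologically distinct generic singularities of dimension $d$. For a $d$--dimensional cone over a homogeneous variety, the coefficient of $q$ is the Picard number minus one, hence at most $d-2$. So the slice is not such a cone once $r\ge d-1$.
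\end{example}

\begin{example}
Let $G$ be strictly right-angled with $S=\{s,a,b,c\}$, where $a,b,c$ are pairwise adjacent and $s$ is adjacent only to $c$. Take $P=B$ and $w=s\,c\,a\,c\,b\,c\,a\,c\cdots c\,s$, with $m$ letters $c$ separated alternately by $a$ and $b$. The gap $(1,n)$ is a tight chain by itself. The slice is the cone over $\bP^1\times\bP^{m-1}$ embedded by $\mathcal O(|a_{sc}|,1)$. Hence, for a fixed group, components can have arbitrarily large codimension, and the torus of Theorem \ref{T:toric} can be much larger than $T$.
\end{example}

\subsection{Other types}

Now let $G$ be arbitrary, and consider the condition
\begin{equation}\label{E:nef}
 \kappa(g)\ :=\ \sum_{k\in I(g)}|a_{s_ps_k}|\ \ge\ 2
 \qquad\text{for every gap } g=(p,p^+).
\end{equation}
It always holds if $G$ is strictly right-angled. It also holds if the Cartan matrix is symmetric, $P=B$, and $w$ is fully commutative in the sense of \cite{Ste}. Indeed, if $\kappa(g)=1$, then commutations produce a factor $sts$ with $sts=tst$.

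\begin{theorem}\label{T:fc}
Assume \eqref{E:nef}.
\begin{itemize}
\item[(a)] $X_w$ is smooth at $x$ if and only if $\pi^{-1}(x)$ is a point, if and only if exactly one set $E$ has $[E]=x$.
\item[(b)] If $P=B$ and $x$ is maximal singular, then $N_{x,w}$ is an affine toric variety.
\end{itemize}
\end{theorem}

The following observation shows that (b) needs a hypothesis, and that a classification in all types would have to include the cone over every smooth Richardson variety. The device of adjoining a node to realize Richardson varieties is due to Bao and He \cite{BH}.

\begin{proposition}\label{P:rich}
Let $S=K\sqcup\{s_0\}$, with $K$ of finite type and $s_0$ adjacent to every element of $K$. Let $L$ be the Levi subgroup of $K$ and $w_K$ the longest element of $W_K$. For $v\le u$ in $W_K$, the slice of $X_{us_0v^{-1}w_K}\subset G/B$ at $w_K$ is the affine cone over the Richardson variety $R_{v,u}\subset L/(L\cap B)$, embedded by the regular dominant weight $-\a_{s_0}$ of $L$.
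\end{proposition}

\begin{proof}
The $L$--module $V\subset\mathfrak g$ generated by $\mathfrak g_{-\a_{s_0}}$ is irreducible of highest weight $-\a_{s_0}$. The cone consists of the vectors $\eta=\mathrm{Ad}(g)\xi$, with $g\in L$ representing a point of $R_{v,u}$ and $\xi\in\mathfrak g_{-\a_{s_0}}$. For such $g$ we have $gB\in X_u$ and $g^{-1}w_KB\in X_{v^{-1}w_K}$. So $\exp(\eta)w_KB=g\exp(\xi)g^{-1}w_KB$ lies in the slice.

In the embedding of the slice given by a regular dominant weight, this map is $\eta\mapsto\sum_j\eta^j\mathbf v/j!$, with $\mathbf v$ the extremal vector at $w_K$. The terms lie in distinct graded pieces. The linear term is injective on $V$: the $w_K$--translate of its kernel is stable under $L\cap B$ and does not contain the highest weight line. So the map is a closed embedding. Both varieties are irreducible of dimension $\ell(u)-\ell(v)+1$.
\end{proof}

\section{Proofs of the theorems}\label{S:prf}

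\subsection{The canonical class}\label{S:K}

\begin{proof}[Proof of Theorem \ref{T:fc}(a)]
We have $-K_Z=\sum_kL_k(\a_{s_k})$, and numerically $L_k(\a_{s_k})=\sum_ta_{ts_k}L_k(\omega_t)$. The bundle $L_k(\omega_t)$ equals $L_p(\omega_t)$, where $p\le k$ is the last position with letter $t$; it is trivial if there is no such $p$. Hence
\[
 K_Z\ \equiv\ \sum_{p=1}^n\Big(-2+\sum_{p<k<p^+}|a_{s_ps_k}|\Big)L_p(\omega_{s_p}).
\]
Each $L_p(\omega_{s_p})$ is globally generated. If $(p,p^+)$ is not a gap, this bundle is pulled back from $X_w$. If it is a gap $g$, the coefficient is $\kappa(g)-2\ge0$. So $K_Z$ is $\pi$--nef.

Over the smooth locus of $X_w$, the ramification divisor of $\pi$ is therefore effective, exceptional and $\pi$--nef. It vanishes by the negativity lemma \cite[Lemma 3.39]{KM}. Thus $\pi$ is \'etale, hence an isomorphism, over the smooth locus. Conversely, $X_w$ is normal, so the fibers of $\pi$ are connected and $\pi$ is an isomorphism near any fiber that is a point. Finally, a projective $T$--variety of positive dimension in $Z$ has at least two fixed points.
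\end{proof}

\subsection{Cells}\label{S:cells}

For a set $E$, put $v_k=w_{E\cap\{1,\dots,k\}}$ and
\[
 \nu(E)\ :=\ \#\{k\notin E\mid v_ks_k<v_k\}.
\]
Let $Z^E$ be the set of $z\in Z$ with $f_k(z)\in U^-v_kB/B$ for all $k$. This is the Bia{\l}ynicki-Birula cell of $z_E$ for a strictly antidominant cocharacter, so it is an affine space. The variety $\tN$ is the disjoint union of the $Z^E$ with $[E]=x$.

If $gB\in U^-vB/B$, the line $gP_s/B$ meets the $U^-$--orbit of the longer of $v,vs$ in one point, and the rest of the line lies in the orbit of the shorter. When $vs<v$, that one point is $gB$ itself. Hence $\dim Z^E=\#\{k\mid v_k<v_ks_k\}$, and $Z^E\subset D_k$ for each $k$ counted by $\nu(E)$. The number of $k\in E$ with $v_ks_k<v_k$ is $(|E|+\ell(w_E))/2$. So, for $[E]=x$,
\begin{equation}\label{E:codim}
 \mathrm{codim}_{\tN}\,Z^E\ =\ \tfrac12\big(|E|+\ell(w_E)\big)-\ell(x)+\nu(E).
\end{equation}

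Exactly one cell is open. Thus there is exactly one reduced subset $E_0$ for $x$ with $\nu(E_0)=0$. Its cell has coordinates $(t_k)_{k\notin E_0}$: take $g_k=\dot s_k$ for $k\in E_0$, and $g_k=y_{s_k}(t_k)$ for $k\notin E_0$, where $y_s$ is the root subgroup of $-\a_s$. On this cell $D_k=\{t_k=0\}$ for $k\notin E_0$.

By \eqref{E:codim}, the cells of codimension one are of three types:
\begin{itemize}
\item[(a)] $E$ is reduced and $\nu(E)=1$;
\item[(b)] $w_E=x$, $|E|=\ell(x)+2$ and $\nu(E)=0$;
\item[(c)] $w_E=xs$ with $s\in J$, $|E|=\ell(x)+1$ and $\nu(E)=0$.
\end{itemize}

If $E\ne E_0$ is a reduced subset for $x$, choose $q$ counted by $\nu(E)$. The exchange property gives $p\in E$, $p<q$, such that $(E\setminus\{p\})\cup\{q\}$ is a reduced subset for $x$. The sum of the positions increases, so a sequence of such \emph{exchanges} leads from $E$ to $E_0$.

\subsection{Lemmas}\label{S:lemmas}

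In this subsection $G$ is strictly right-angled. If $g=(p,p^+)$ is open at $E$, to \emph{toggle} $g$ is to replace $E$ by its symmetric difference with $\{p,p^+\}$, or with $\{p\}$ if $g$ is terminal. This does not change $[E]$.

Let $E$ be reduced and let $q$ be counted by $\nu(E)$. Then $s_q$ occurs in $E$ before $q$. If $p$ is its last such occurrence, no adjacent letter of $E$ lies between $p$ and $q$. So $(p,p^+)$ is open, and we may take $q=p^+$ in the exchange. In particular, \emph{any two reduced subsets for $x$ are joined, through reduced subsets, by toggles of finite gaps}.

\begin{proof}[Proof of Theorem \ref{T:sing}]
If $x\le x_g$, then $g$ is open at a reduced subset for $x$. Toggling $g$ gives a second set $E$ with $[E]=x$, so $x$ is singular by Theorem \ref{T:fc}(a).

Conversely, let $x$ be singular. Then $\tN\ne Z^{E_0}$. The complement of an affine open set has pure codimension one, so there is a cell $Z^E$ of codimension one. In type (a), we have just seen that a gap is open at $E$. In type (b), two positions $p<q$ of $E$ violate (R1), and $(p,p^+)$ is open at $E$. In type (c), the last occurrence $p$ of $s$ in $E$ is followed by no adjacent letter of $E$, and again $(p,p^+)$ is an open gap. In each case $E\subset I(g)^c$ for some $g$, so $x=[E]\le x_g$.
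\end{proof}

For the next two lemmas, let $x$ be maximal singular and let $E$ be a reduced subset for $x$. If $g$ is open at $E$, then $x\le x_g$, so $x=x_g$. Therefore
\begin{equation}\label{E:key}
 \text{every reduced set with more than $\ell(x)$ elements meets } I(g).
\end{equation}
We also record a consequence of (R1) and (R2). If $g=(p,q)$ is finite, open at $E$, and has an endpoint in $E$, then
\begin{equation}\label{E:add}
 E\cup\{p,c,q\}\ \text{ is reduced for every } c\in I(g).
\end{equation}
Indeed, $E$ is reduced with either endpoint in place, $c$ separates $p$ from $q$, and $p,q$ separate $c$ from all equal letters of $E$ and from the end of the word.

\begin{lemma}\label{L:one}
A finite gap that is open at $E$ has exactly one endpoint in $E$. Consequently, every set $E'$ with $w_{E'}=x$ is reduced.
\end{lemma}

\begin{proof}
Let $g=(p,q)$ be open, with letter $s$. By (R1), at most one endpoint lies in $E$. Suppose neither does. By \eqref{E:key}, $E\cup\{p\}$ is not reduced. Consider the maximal string of consecutive open gaps with letter $s$ that contains $g$. Either one of its endpoints lies in $E$, or it ends with a terminal gap. So it contains at least two gaps. Let $(p_0,p_1)$ and $(p_1,p_2)$ be the last two. After toggling along the string, we may assume that $p_0,p_1\notin E$, and that either $p_2\in E$ or $(p_1,p_2)$ is terminal.

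If $p_2\in E$, apply \eqref{E:add} to $(p_1,p_2)$. The resulting reduced set misses the interior of $(p_0,p_1)$, contrary to \eqref{E:key}.

If $(p_1,p_2)$ is terminal, put $k_0=p_1$. As long as $s_{k_i}\in J$ and no letter of $E$ after $k_i$ is adjacent to $s_{k_i}$, choose $k_{i+1}>k_i$ with letter adjacent to $s_{k_i}$. This is possible because the whole word satisfies (R2). The process stops at some $k_m$ with $m\ge1$, and $E\cup\{k_0,\dots,k_m\}$ satisfies (R2). For $i\ge1$, the letter $s_{k_i}$ does not occur in $E$ after $k_{i-1}$. So $k_i$ is separated from earlier equal letters by $k_{i-1}$, and from later ones by $k_{i+1}$. Each $s$ in $E$ is followed by an adjacent letter of $E$, which must precede $k_0$. Thus (R1) holds too. This reduced set misses the interior of $(p_0,p_1)$, again contrary to \eqref{E:key}.

Finally, suppose $w_{E'}=x$ and $E'$ is not reduced. Remove pairs of consecutive equal letters violating (R1) until a reduced subset for $x$ remains. If $p<q$ is the last pair removed, then $(p,p^+)$ is open at that subset and has no endpoint in it. This contradicts the first assertion.
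\end{proof}

For the rest of the subsection $P=B$. Two gaps of one block overlap, so their letters are distinct. Their letters are also non-adjacent, since otherwise an endpoint of one would lie in the common interior.

\begin{lemma}\label{L:two}
\begin{itemize}
\item[(a)] If a block $\cG$ is open at $E$, then $E^c$ consists of $I(\cG)$ and one endpoint of each gap of $\cG$.
\item[(b)] At most two blocks are open at $E$. If there are two, they can be named $\cG,\cG'$ so that $E^c=\Delta^+(\cG)=\Delta^-(\cG')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g,g'$ be distinct open gaps, and let $b,b'$ be their endpoints outside $E$. By \eqref{E:key} and \eqref{E:add}, the set $E\cup\{b,c\}$ meets $I(g')$ for every $c\in I(g)$. So $b\in I(g')$ or $I(g)\subset I(g')$. The same holds with $g$ and $g'$ interchanged.

Suppose $b\in I(g')$. Then the two letters are adjacent. The other endpoint of $g$ is in $E$, so it does not lie between the endpoints of $g'$. Hence the two gaps cross, and one endpoint of $g'$ lies in $I(g)$; it must be $b'$. We conclude that either $I(g)=I(g')$, or the gaps cross with $b\in I(g')$ and $b'\in I(g)$.

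(a) Fix $g\in\cG$, and let $k\notin E\cup I(g)$. By \eqref{E:key}, $E\cup\{k\}$ violates (R1), so $k$ is an endpoint of an open gap $g'$. Since $k\notin I(g)$, the dichotomy gives $g'\in\cG$. Now apply Lemma \ref{L:one}.

(b) Let $g=(p,q)\in\cG$ and $g'=(p',q')\in\cG'$ lie in distinct open blocks. They cross, say $p<p'<q<q'$. Then $q,p'\notin E$ and $\min I(\cG)\le p'<\min I(\cG')$. This inequality depends only on the blocks, so all pairs in $\cG\times\cG'$ cross in the same order. By (a), $E^c=\Delta^+(\cG)=\Delta^-(\cG')$. If three blocks were open, the middle one would have $\Delta^+=\Delta^-$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comp}]
We begin with two remarks on an arbitrary chain. First,
\[
 \min\Delta_{j-1}<\min I(\cG_j)=\min\Delta_j,\qquad
 \max\Delta_{j-1}=\max I(\cG_j)<\max\Delta_j .
\]
So $I(\cG_j)\subset\Delta_i$ only for $j\in\{i,i+1\}$. Second, $\max\Delta_i$ is both an endpoint of a gap of $\cG_i$ and an element of $I(\cG_{i+1})$. Its letter is adjacent to all letters of $\cG_{i+1}$ and to none of $\cG_i$. So these two blocks have no letter in common. It follows that the right endpoints of $\cG_i$ lie in $I(\cG_{i+1})$, and the left endpoints of $\cG_{i+1}$ lie in $I(\cG_i)$.

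\smallskip\noindent\emph{A tight chain gives a component.}
Let $\cE_i$ be the family of sets whose complement consists of $I(\cG_i)$ and one endpoint of each gap of $\cG_i$. Put $\cE=\bigcup\cE_i$. The members of $\cE$ are joined by toggles, so they have a common product $x$.

Let $g'=(p',q')$ be open at $E\in\cE_i$. We claim that $I(g')$ lies in $\Delta_{i-1}$ or in $\Delta_i$. Otherwise there are gaps $(p_1,q_1)$ and $(p_2,q_2)$ of $\cG_i$ with $p_1,q_2\in I(g')$. Then $q_1\in E$, so $q_1>q'$. Hence $q'\in I(\cG_i)$, which contradicts $q'>q_2$.

By tightness and the first remark, $g'$ lies in $\cG_{i-1}$, $\cG_i$ or $\cG_{i+1}$. By the second remark, $E^c=\Delta_{i-1}$ in the first case and $E^c=\Delta_i$ in the last. Thus the gaps open at $E$ have distinct letters, each has exactly one endpoint in $E$, and toggling any of them gives a member of $\cE$. The first two properties imply (R1), so $E$ is reduced. The third implies that $\cE$ is the family of all reduced subsets for $x$.

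The element $x$ is singular by Theorem \ref{T:sing}. If $x\le x_g$, then $g$ is open at a member of $\cE$, so $g\in\cG_i$ for some $i$. Erasing one endpoint of each gap of $\cG_i$ from $I(g)^c$ does not change its Demazure product, so $x_g=x$. Hence $x$ is maximal singular. Moreover $\Gamma=\bigcup\cG_i$, so $x$ determines the blocks, and the first remark determines their order.

\smallskip\noindent\emph{A component gives a tight chain.}
Let $x$ be maximal singular. By Theorem \ref{T:sing} and Lemma \ref{L:one}, it has at least two reduced subsets. They are joined by toggles, so some gap is open at $E_0$. Since $\nu(E_0)=0$, every gap open at $E_0$ has its right endpoint in $E_0$. By Lemma \ref{L:two}, exactly one block $\cG_1$ is open at $E_0$, and $E_0^c=\Delta^-(\cG_1)$.

Suppose $\cG_i$ has been found, with $\Delta^-(\cG_i)^c$ a reduced subset for $x$. Toggling its gaps gives the reduced subset $\Delta^+(\cG_i)^c$. If a second block is open there, call it $\cG_{i+1}$; Lemma \ref{L:two}(b) gives $\Delta^-(\cG_{i+1})=\Delta^+(\cG_i)$. Otherwise stop. The process ends by the first remark. The resulting chain contains every gap open at some $\Delta_i^c$, so it is tight.
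\end{proof}

\begin{proof}[Proof of Corollary \ref{C:KL}]
By Lemma \ref{L:one}, the cells of $\tN$ are indexed by $\cE$, and the codimension $\nu(E)$ is the number of open gaps whose left endpoint lies in $E$. Apart from $E_0$, each member of $\cE$ is obtained exactly once by choosing $i$ and the nonempty set of gaps of $\cG_i$ whose left endpoints are used. Thus $h(q)=\sum_j\dim H^{2j}(\tN)\,q^j$. The contracting action gives $H^*(\tN)=H^*(\pi^{-1}(x))$.

The map $\tN\to N$ is an isomorphism away from $x$, and $P_{x,w}$ is the Poincar\'e polynomial of the local intersection cohomology at $x$ \cite[\S12.2]{Kum}. By the decomposition theorem and duality, $h=P_{x,w}+Q$ with $Q(q)=q^dQ(q^{-1})$. Since $\deg P_{x,w}<d/2$, the formula follows.
\end{proof}

\subsection{The toric structure}\label{S:toric}

We prove Theorems \ref{T:toric} and \ref{T:fc}(b) together. Let $x$ be maximal singular. Assume either that $G$ is strictly right-angled, or that $P=B$ and \eqref{E:nef} holds.

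\begin{lemma}\label{L:b}
$\tN$ has no cell of type \emph{(b)}.
\end{lemma}

\begin{proof}
In the strictly right-angled case this follows from Lemma \ref{L:one}. So let $P=B$.

Suppose that $x\le y<z\le w$, that $yz^{-1}$ is a reflection, and that $\ell(z)-\ell(y)>1$. Deleting a suitable position from a reduced subset for $z$ gives a set $E$ with $w_E=y=uu'$. Here $u$ and $u'$ are the products before and after the deleted position, and $\ell(u)+\ell(u')=|E|>\ell(y)$. The Demazure product has the form $\d(E)=uu''$, with $u''\le u'$ and $\ell(uu'')=\ell(u)+\ell(u'')$. Hence $u''\ne u'$. It follows that $\d(E)>y\ge x$ and $\ell(\d(E))<|E|$. The fibers of $Z_E\to X_{\d(E)}$ then have positive dimension, so $\d(E)$ is singular by Theorem \ref{T:fc}(a). This contradicts the maximality of $x$.

So every edge of the Bruhat graph of $[x,w]$ is a covering relation. By results of Dyer and Brenti, valid for all Coxeter groups, this is equivalent to $R_{x,w}(q)=(q-1)^d$; see \cite[Proposition 3.3]{Dy}, \cite[Theorem 6.3]{Bre} and the summary in \cite[\S2.2]{GG}. Deodhar's formula \cite{Deo} reads
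\[
 R_{x,w}(q)\ =\sum_{w_E=x,\ \nu(E)=0}q^{(|E|-\ell(x))/2}(q-1)^{n-|E|}.
\]
Setting $q=2$ shows that $E_0$ is the only term.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:toric} and \ref{T:fc}(b)]
Let $\bT\simeq(\bC^*)^d$ be the subset of $Z^{E_0}$ on which all $t_k\ne0$. Its complement in $\tN$ has pure codimension one. We call the components of this complement \emph{boundary divisors}. A cell of type (a) lies in some $D_k$. So, by Lemma \ref{L:b}, each boundary divisor is either some $D_k\cap\tN$ or the closure of a cell of type (c).

For $s\in J$, let $\sigma_s$ be the section of $L_n(\omega_s)$ given by the coordinate of extremal weight $x\omega_s$. On a cell $Z^E\subset\tN$, it vanishes nowhere if $w_E\omega_s=x\omega_s$. Otherwise $w_E\omega_s<x\omega_s$, and it vanishes identically. In particular, $\sigma_s$ vanishes on the cells of type (c) with $w_E=xs$.

Call $z\in\tN$ a \emph{monomial point} if exactly $d$ boundary divisors $Y_1,\dots,Y_d$ pass through $z$, they cross normally there, and $m\mapsto(\ord_{Y_i}t^m)_i$ is an isomorphism $\bZ^d\to\bZ^d$. At such a point, a basis of the lattice of monomials gives local equations of the $Y_i$. These define a birational map to $\bC^d$ that is \'etale at $z$, hence a local isomorphism. So the order of a Laurent polynomial along $Y_i$ is the least order of its monomials. We show that every boundary divisor contains a monomial point.

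\smallskip\noindent\emph{Step 1: $z_E$ is a monomial point for every reduced subset $E$ for $x$.}
The boundary divisors through $z_E$ are the $D_k$ with $k\notin E$, and the claim is clear for $E_0$. It suffices to show that it is unaffected by an exchange $E'=(E\setminus\{p\})\cup\{q\}$.

Let $C=Z_{E\cup\{q\}}\cap\tN$. Since $\d(E\cup\{q\})=x$, this is a complete smooth curve, on which $f_n$ is constant with value $xB$. So no $\sigma_s$ vanishes on $C$. The curve meets each of $D_p$ and $D_q$ transversally in one point. The reflections attached to the positions of a reduced word are distinct, so $E$ and $E'$ are the only reduced subsets for $x$ inside $E\cup\{q\}$. Hence $C$ misses $D_k$ for $k\in E\cap E'$. Writing $e_k=\ord_{D_k}t^m$, the equation $\mathrm{div}(t^m)\cdot C=0$ becomes
\begin{equation}\label{E:deg}
 e_p+e_q+\sum_{k\notin E\cup\{q\}}(D_k\cdot C)\,e_k\ =\ 0 .
\end{equation}
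Thus $(e_k)_{k\notin E}$ and $(e_k)_{k\notin E'}$ differ by a unimodular substitution. This proves the claim.

Suppose now that $G$ is strictly right-angled, and that $g=(p,q)$ is a finite gap with letter $s$, open at $E$, with $p\in E$. The letters of $E$ between $p$ and $q$ commute with $s$. So $f_k$ maps $C$ isomorphically onto a translate of $P_s/B$ for $p\le k<q$, and is constant on $C$ for all other $k$. For $k\notin E\cup\{q\}$, we have $D_k\cdot C=L_k(\a_{s_k})\cdot C$. This equals $a_{ss_k}$ if $p<k<q$, and zero otherwise. Hence \eqref{E:deg} is the relation \eqref{E:rel} for $g$. By Lemma \ref{L:one}, every finite gap of $\Gamma$ arises in this way.

\smallskip\noindent\emph{Step 2: terminal gaps.}
These occur only in the strictly right-angled case. Let $g=(p,p^+)$ be terminal, with letter $s$, and open at a reduced subset $E$ for $x$. Then $p\notin E$, and $C=Z_{E\cup\{p\}}\cap\tN$ is a complete smooth curve. It meets $D_p$ transversally at $z_E$ alone, and misses $D_k$ for $k\in E$. The map $f_k$ is constant on $C$ for $k<p$. For $k\ge p$ it is an isomorphism onto a translate of $P_s/B$, and $f_n(C)=xP_s/B$.

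So $\sigma_t$ has no zero on $C$ for $t\ne s$, while $\sigma_s$ has a single simple zero, at $z_{E\cup\{p\}}$. Exactly one component $Y$ of $\mathrm{div}(\sigma_s)$ therefore meets $C$. It is a boundary divisor, and is smooth and transverse to $C$ at that point. With $e_{p^+}:=\ord_Yt^m$, the equation $\mathrm{div}(t^m)\cdot C=0$ is the relation \eqref{E:rel} for $g$. In particular $e_{p^+}$ does not depend on $E$. Together with Step 1, the relation shows that $z_{E\cup\{p\}}$ is a monomial point.

Every cell of type (c) has such a $Y$ as its closure. Indeed, its index is $E\cup\{p\}$, where $p$ is the last occurrence of $s$ in the index, $E$ is a reduced subset for $x$, and $(p,p^+)$ is open at $E$. This gap has no endpoint in $E$, so it is terminal by Lemma \ref{L:one}.

\smallskip\noindent\emph{Step 3: conclusion.}
The divisor $D_k$ meets $\tN$ if and only if some reduced subset $E$ for $x$ omits $k$, and then it contains $z_E$. So every boundary divisor contains a monomial point. Since $\tN$ is smooth, $\bC[N]=\bC[\tN]$ consists of the Laurent polynomials with nonnegative order along all boundary divisors. It is therefore spanned by the monomials with this property, and $N$ is toric. This proves Theorem \ref{T:fc}(b).

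In the strictly right-angled case, let $M\subset\bZ^\Omega$ be the lattice defined by \eqref{E:rel}. By Steps 1 and 2, taking orders gives a map $\bZ^d\to M$, whose composite with the projection to $\bZ^{E_0^c}$ is the identity. Every reduced subset for $x$ is obtained from $E_0$ by toggles that replace a right endpoint by a left one. So each element of $\Omega\setminus E_0^c$ is the right endpoint $p^+$ of a gap in $\Gamma$. The relation \eqref{E:rel} expresses $e_{p^+}$ in terms of coordinates with smaller index. Hence the projection is injective on $M$, and $\bZ^d\to M$ is an isomorphism. Under it the regular monomials correspond to $M\cap\bZ_{\ge0}^{\,\Omega}$. This proves Theorem \ref{T:toric}.
\end{proof}

\end{document}
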